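# A sharp threshold for global control of a wide aperture laser by spatially filtered, time-delayed feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the semiconductor laser Swift-Hohenberg equations with feedback from a Fabry-Perot resonator containing a spatial filter. Earlier computations indicated that this feedback stabilizes every traveling wave and may make it globally attracting. We prove the first statement for all laser parameters, in one or two transverse dimensions. For the second we find an asymptotically exact threshold. On a periodic aperture, with large gain $K$ and short delay $\tau$, every solution tends to the target wave or to the off state when $K\tau^2$ is below $2\pi^2(1+R)/\kappa$. Here $R$ is the memory parameter and $\kappa$ is the unsaturated growth rate of the target. The basin of the target is then open and dense. The constant cannot be increased, and at any fixed delay a sufficiently large gain creates a second attractor.

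## I. INTRODUCTION

Feedback that vanishes on an unstable periodic state can make that state stable without altering it. A device, however, is started far from the state it is meant to reach, so linear stability does not guarantee success. This paper treats the global problem for traveling waves in a wide aperture semiconductor laser.

Let the target be $\psi=\rho e^{i(k\cdot x-\omega t)}$. The control signal is

$$
\epsilon=\gamma\Big[\psi(t)-(1-R)\sum_{l\ge1}R^{l-1}e^{-il\omega\tau}\,F(-i\nabla-k)^l\,\psi(t-l\tau)\Big],\tag{1}
$$

where $\gamma<0$, $0\le R<1$, and $F$ is the transmission of the filter per round trip. We assume that $F$ is even and that, for some $c_0>0$,

$$
F(0)=1,\qquad 0\le F(q)\le 1-c_0\min(|q|^2,1).\tag{2}
$$

Any gaussian qualifies. For $\tau=2\pi/|\omega|$, Eq. (1) is the scheme of Bleich, Hochheiser, Moloney and Socolar [1], which adds a spatial filter [2] to extended time-delay feedback [3,4]. The phase factor says that the resonator is tuned to the target frequency, as in Refs. [5–7]. With it, the signal vanishes on the target for every $\tau$.

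Reference [1] found numerically that the waves it examined are linearly stable at large gain and are reached from noise. It suggested that the target is a global attractor. Our main result, Theorem 2, proves convergence from arbitrary initial states, apart from a nowhere dense set that decays to zero, throughout a window of gains. Theorem 3 shows that the upper edge of the window is asymptotically exact, and that the suggestion of Ref. [1] fails at large gain. Theorem 1 establishes the linear result in general.

Several lines of earlier work are related. First, rigorous results on delayed control of extended waves have been local. Linear stability criteria for Ginzburg-Landau plane waves appear in Refs. [8,9], and an obstruction to unfiltered control in two dimensions appears in Ref. [10]. Schneider, de Wolff and Dai [11] prove local stabilization of spiral waves with large gain and short delay.

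Second, for lasers without transverse structure, Tronciu et al. [6] found that resonant feedback creates additional external cavity modes. Dahms et al. [7] studied the resulting multistability by simulation. The competing waves of Sec. IV are modes of this kind. Spatially filtered feedback has also been demonstrated experimentally [12]. We know of no earlier global convergence theorem for the system of Ref. [1].

Finally, we use three established ideas. These are the construction of an invariant cone from a frequency inequality, due to R. A. Smith and developed in Ref. [13]; the logarithmic Lyapunov function of the laser rate equations [14]; and Irwin's construction of stable manifolds [15]. The step that gives the exact constant is to divide out the gain common to all modes before applying the frequency inequality.

## II. LASER SWIFT-HOHENBERG EQUATIONS ON AN INFINITE APERTURE

The single longitudinal mode model of Ref. [1] is

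$$
(1+\sigma)\psi_t=\Lambda(-i\nabla)\psi-\sigma(1+i\alpha)n\psi+\epsilon,\qquad n_t=-bn+|\psi|^2,
$$

$$
\Lambda(p)=\sigma(r-1)-ia|p|^2-i\sigma\Omega-\frac{\sigma(\Omega-a|p|^2)^2}{(1+\sigma)^2}.
$$

Here $\sigma,a,b>0$, the other parameters are real, and there are one or two transverse dimensions. Fix any traveling wave with $\rho^2=b\,\mathrm{Re}\,\Lambda(k)/\sigma>0$. Put $\psi=\rho Ee^{i(k\cdot x-\omega t)}$, $n=\rho^2N/b$, and

$$
K=\frac{-\gamma}{1+\sigma},\quad \kappa=\frac{\sigma\rho^2}{b(1+\sigma)},\quad c=\kappa(1+i\alpha),\quad \ell(q)=\frac{\Lambda(k+q)-\Lambda(k)}{1+\sigma}.
$$

Writing $\mathcal L=\ell(-i\nabla)$ and $\Phi=F(-i\nabla)$, we obtain

$$
\begin{aligned}
E_t&=\mathcal LE-c(N-1)E-K(E-Y),& N_t&=b(|E|^2-N),\\
Y(t)&=\Phi X(t-\tau),& X&=(1-R)E+RY.
\end{aligned}\tag{3}
$$

The field $X$ generates the sum in Eq. (1) recursively. The target is $E=X=e^{i\vartheta}$, $N=1$, with $\vartheta$ any constant, and the off state is $E=X=N=0$. Note that $\ell(0)=0$ and $\mathrm{Re}\,\ell(q)\le C-|q|^4/C$. Throughout, $C$ denotes a positive constant that may change from line to line.

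On a mode $e^{iq\cdot x+st}$ the feedback multiplies $E$ by $-KH(F(q)e^{-s\tau})$, where $H(\zeta)=(1-\zeta)/(1-R\zeta)$. Direct expansion gives

$$
2\,\mathrm{Re}\,H=(1+R)|H|^2+\frac{1-|\zeta|^2}{1-R}\,|1-RH|^2.\tag{4}
$$

Also, for $|\zeta|\le1$, $H$ maps the disk of radius $|\zeta|$ to a disk whose leftmost point is $H(|\zeta|)$. Hence

$$
\mathrm{Re}\,H\ge\tfrac12|H|^2,\qquad \mathrm{Re}\,H\ge1-|\zeta|\qquad(|\zeta|\le1).\tag{5}
$$

It is convenient to treat all waves of wave number $k$ together. The fields $E=Ae^{i\varphi t/\tau}$, $N=A^2$ give a solution of Eq. (3) when

$$
i\varphi/\tau+KH(e^{-i\varphi})=c(1-A^2).\tag{6}
$$

The target has $\varphi=0$ and $A=1$, and Eq. (5) implies $A\le 1$ in general. Perturb $E$ by a factor $1+B$ and $N$ by a factor $1+Z$. The linearized equations are

$$
G_+B_q=-cA^2Z_q,\quad G_-B^*_{-q}=-c^*A^2Z_q,\quad (s+b)Z_q=b(B_q+B^*_{-q}),
$$

$$
G_\pm=s-\ell_\pm+K\big[H(F(q)e^{\mp i\varphi-s\tau})-H(e^{\mp i\varphi})\big],
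$$

with $\ell_+=\ell(q)$ and $\ell_-=\ell(-q)^*$. The characteristic equation is

$$
G_+G_-+M\big[(1+i\alpha)G_-+(1-i\alpha)G_+\big]=0,\qquad M=\frac{\kappa A^2b}{s+b}.\tag{7}
$$

For $\mathrm{Re}\,s\ge0$ we have $\mathrm{Re}\,M>0$ and $|M|\le\kappa$. There is therefore no such root if $|G_\pm|>2|c|$ for both signs.

For the remaining cases put $\mathcal G=(G_++G_-)/2$ and $\Delta=(G_--G_+)/2$. Every root with $\mathrm{Re}\,s\ge0$ satisfies

$$
\mathrm{Re}\,\mathcal G\le|\alpha|\,|\mathrm{Im}\,\Delta|+2(1+\alpha^2)\frac{|\Delta|^2}{|M|},\qquad |\mathcal G|\le C(1+|\Delta|).\tag{8}
$$

To see this, solve Eq. (7) as $\mathcal G=-M\pm MQ$, where $Q^2=(1-i\alpha z)^2+(1+\alpha^2)z^2$ and $z=\Delta/M$. Choose the root $Q$ nearer to $1-i\alpha z$. Its distance from $1-i\alpha z$ is at most $(1+\alpha^2)|z|^2/|1-i\alpha z|$, and also at most $\sqrt{1+\alpha^2}\,|z|$. Use the first bound when $|\alpha z|\le\frac12$ and the second otherwise. In both cases the distance is at most $2(1+\alpha^2)|z|^2$, and Eq. (8) follows.

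**Theorem 1.** *There is a $K_0$, independent of $\tau$ and $R$, such that for all $K\ge K_0$ the target is linearly stable at every wave number. That is, Eq. (7) has no root with $\mathrm{Re}\,s\ge0$ except the simple phase root $s=0$ at $q=0$.*

*Proof.* At $q=0$, Eq. (7) reads $\mathcal G(\mathcal G+2M)=0$ with $\mathcal G=s+KH$. The second factor has positive real part. By Eq. (5) the first vanishes only at $s=0$, where its derivative is positive.

For $0<|q|\le1$, the linear part of $\ell$ contributes an imaginary term to $\ell_++\ell_-$ and a real term to $\ell_+-\ell_-$. Thus $\mathrm{Re}(\ell_++\ell_-)$, $\mathrm{Im}\,\Delta$ and $|\Delta|^2$ are all $O(|q|^2)$. At a root with $\mathrm{Re}\,s\ge0$, Eq. (8) gives $|s|\le C+K|H|$ and

$$
K\,\mathrm{Re}\,H\le C|q|^2(1+|s|)\le C|q|^2\big(1+K\sqrt{\mathrm{Re}\,H}\big).
$$

Since $\mathrm{Re}\,H\ge c_0|q|^2$, division by $K\,\mathrm{Re}\,H$ yields $1\le C/K+C|q|$. This is impossible for $K$ large and $|q|\le q_0$, where $q_0\le 1$ is a small constant. For $|q|\ge q_0$ we have $\mathrm{Re}\,G_\pm\ge Kc_0q_0^2-C>2|c|$ when $K$ is large. No constant here depends on $\tau$ or $R$. ∎

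## III. GLOBAL CONTROL ON A PERIODIC APERTURE

Now let $x$ range over a periodic box compatible with $k$. By Eq. (2), $F(q)\le1-g$ for some $g>0$ and all allowed $q\ne0$. We write $\langle\cdot\rangle$ for the spatial average and $\|\cdot\|$ for the root mean square. A subscript $0$ marks the mean of a field, and $\perp$ marks the remainder.

A *state* consists of $E\in L^2$, a continuous $N\ge0$ with the supremum norm, and a history $X\in L^2(-\tau,0;L^2)$. Since $H^2$ embeds in the continuous functions, the usual contraction argument gives local solutions with $E\in C_tL^2\cap L^2_tH^2$. They depend real-analytically on the initial state, because the nonlinearity is polynomial. The condition $N\ge0$ is preserved, so

$$
\tfrac{d}{dt}\|E\|^2+\|E\|_{H^2}^2/C\le C\|E\|^2+K\|Y\|^2 .
$$

Solutions therefore extend to all times, one delay interval after another.

**Theorem 2.** *Fix the laser parameters, the target, the box, the filter and $R$. For every*

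$$
P<P_*=\frac{2\pi^2(1+R)}{\kappa}
$$

*there is a $\delta_0>0$ such that the following holds whenever $\tau+1/K\le\delta_0$ and $K\tau^2\le P$.*

*(a) Every solution converges exponentially either to the target, with some constant phase, or to the off state.*

*(b) The basin of the target is open. Any line segment of initial states with one end in the basin has only finitely many points outside it.*

Part (b) shows that the basin is dense. By integration in polar coordinates, the basin also has full measure in every finite-dimensional convex family of states that meets it. In particular, initial data drawn from any probability density on such a family reach the target with probability one.

We use the notation

$$
\delta=\tau+1/K,\quad K'=\frac K{1-R},\quad \theta=1+K'\tau,\quad \mu=N-1,\quad m=\langle\mu\rangle,
$$

and $\mathrm{Av}\,f=\tau^{-1}\int_{t-\tau}^tf$. In this section $C$ is independent of $K$, $\tau$ and the solution, and $\delta$ is as small as needed. The hypotheses give $\theta/K\le C\delta$ and $\theta\delta\le C$.

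### A. Uniform bounds

The recursion in Eq. (3) implies

$$
2K\,\mathrm{Re}\langle E^*(E-Y)\rangle=K'(\|X\|^2-\|Y\|^2)+K(1+R)\|E-Y\|^2 .
$$

For a constant $N_1$, define

$$
\mathcal U=\|E\|^2+\int_{t-\tau}^t\Big(K'+1-\frac{t-t'}\tau\Big)\|X(t')\|^2dt'+\frac\kappa b\|N-N_1\|^2 .
$$

The terms $\langle N|E|^2\rangle$ cancel in $\dot{\mathcal U}$, leaving

$$
\begin{aligned}
\dot{\mathcal U}={}&2\,\mathrm{Re}\langle E^*\mathcal LE\rangle-2\kappa(N_1-1)\|E\|^2-2\kappa\langle N(N-N_1)\rangle\\
&-K(1+R)\|E-Y\|^2-K'\big(\|X(t-\tau)\|^2-\|Y\|^2\big)+\|X\|^2-\mathrm{Av}\|X\|^2 .
\end{aligned}
$$

We have $\|X(t-\tau)\|^2-\|Y\|^2\ge g\|Y^\perp\|^2$ and $X=E-R(E-Y)$. For a large fixed $N_1$ it follows that

$$
\dot{\mathcal U}\le C-\tfrac1C\big[\|E\|_{H^2}^2+K\|E-Y\|^2+K\|Y^\perp\|^2+\|N-N_1\|^2+\mathrm{Av}\|X\|^2\big].\tag{9}
$$

The bracket is at least $\mathcal U/(C\theta)$, so eventually $\mathcal U\le C\theta$. Integrating Eq. (9) over any later interval of unit length gives

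$$
\int\|E\|_{H^2}^2\le C\theta,\qquad\int\big(\|E-Y\|^2+\|E^\perp\|^2\big)\le C\delta .
$$

Since also $\int_{t-\tau}^t\|X\|^2\le\mathcal U/K'\le C\delta$, we get $\int_{t-\tau}^t\|E\|^2\le C\delta$.

Over unit intervals we then have $\int\|E\|^2\le C$. If $K\tau\le1$ this holds because $\theta\le C$. If $K\tau>1$ it follows by adding the bounds on delay intervals, since $\delta\le2\tau$.

The inequality $\|E\|_{L^4}^2\le C(\|E\|^2+\|E^\perp\|\,\|E\|_{H^2})$ now gives $\int\|E\|_{L^4}^2\le C+C\sqrt{\theta\delta}\le C$ over unit intervals. Integrating the equation for $N$, we conclude that eventually

$$
\mathcal U\le C\theta,\qquad\|\mu\|\le C,\qquad v(t):=\int_{t-\tau}^t|\dot m|\,dt'\le C\delta.\tag{10}
$$

For given $K$ and $\tau$, the waiting time is uniform on bounded sets of initial states. We move the origin of time so that Eq. (10) holds for $t\ge-\tau$.

### B. The linear response

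Choose $\lambda$ with $\kappa<\lambda<\lambda_1:=2\pi^2(1+R)/P$. This is possible precisely because $P<P_*$. Put $\nu=\lambda/\theta$ and

$$
G=s-\ell(q)+KH,\qquad H=H(F(q)e^{-s\tau}).
$$

We claim that on the half plane $\mathrm{Re}\,s\ge-\nu$,

$$
|G|\ge\frac{K+|q|^4}{C}\quad(q\ne0);\qquad \Big|\frac1G-\frac1{\theta s}\Big|\le C,\quad\Big|\frac HG\Big|^2\le C\delta\quad(q=0).\tag{11}
$$

Since $\nu\tau\le C/K$, the function $H$ is bounded there. For $q\ne0$ we have $|Fe^{-s\tau}|\le1-g/2$, and the first estimate follows from Eq. (5).

For $q=0$, Eq. (4) and the identity $\nu(1+K'\tau)=\lambda$ give

$$
\mathrm{Re}\,G\ge\tfrac12(1+R)K|H|^2-\lambda-C(\delta+|H|).\tag{12}
$$

If $|s|\tau\le z_0$, with $z_0$ a small constant, then $G=\theta s[1+O(|s|\tau)]$ and $H=O(|s|\tau)$. Both $|1/G-1/(\theta s)|$ and $|H/G|$ are then $O(\tau/\theta)$.

Suppose instead that $|s|\tau>z_0$ and $|G|\le1$. Equation (12) forces $|H|\le CK^{-1/2}$, so $s\tau$ lies within $CK^{-1/2}$ of a nonzero multiple of $2\pi i$. Consequently

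$$
K|H|^2=\frac{|G-s|^2}{K}\ge\frac{(2\pi-C\delta^{1/2})^2}{K\tau^2},
$$

and Eq. (12) gives $\mathrm{Re}\,G\ge\lambda_1-\lambda-C\delta^{1/2}$.

Thus $|G|\ge1/C$ whenever $|s|\tau>z_0$. In that region $1/(\theta|s|)\le C\tau$, and Eq. (12) gives $K|H|^2\le C(1+|G|)\le C|G|^2$. This proves Eq. (11).

### C. Removing the common gain

The coefficient $c\mu$ in Eq. (3) is not small. Its mean, however, acts almost equally on all resonator modes. We remove it by setting

$$
U(t)=\exp\Big(-\frac c\theta\int_0^tm\Big),\qquad(\tilde E,\tilde X,\tilde Y)=(E,X,Y)/U .
$$

Because $m\ge-1$, we have $|U|\le e^{\kappa t/\theta}$ for $t\ge0$. Define

$$
D=\frac c\theta\int_{t-\tau}^tm,\qquad\beta=K'(1-e^{-D}),\qquad\varrho=\beta-\frac{cK'\tau}\theta m,\qquad\xi=\tilde E-\tilde Y .
$$

The optical part of Eq. (3) becomes exactly

$$
\tilde E_t=\mathcal L\tilde E-K\xi+u-j,\quad\tilde Y=\Phi\tilde X(t-\tau)+j/K',\quad\tilde X=(1-R)\tilde E+R\tilde Y,\tag{13}
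$$

where

$$
u=-c(\mu-m)\tilde E+\varrho\tilde E-\beta\xi,\qquad j=\beta\tilde Y .
$$

The amplitude of the target mode is measured by

$$
W=\frac1\theta\Big(\tilde E_0+K'\int_{t-\tau}^t\tilde X_0\Big),\qquad\text{which satisfies}\quad\theta\dot W=u_0 .
$$

Everything else is measured by $y\ge0$, where

$$
y^2=|\tilde E_0-W|^2+\delta^{-1/2}\big(\|\xi\|^2+\|\tilde E^\perp\|_{H^2}^2\big).
$$

In particular $\|\tilde E-W\|_\infty\le Cy$.

Put $\mu_*^2=\|\mu\|^2+\mathrm{Av}\,m^2\le C$. Then $|D|\le C\mu_*/K$, so $|\beta|\le C\mu_*$ and $|\beta-K'D|\le C\delta\mu_*$. Also $|K'D-cK'\tau m/\theta|\le Cv$, so $|\varrho|\le C(v+\delta\mu_*)$. Using $\langle(\mu-m)\tilde E\rangle=\langle\mu\tilde E^\perp\rangle$, we find

$$
\|u\|+\|j\|\le C(\mu_*+v)(|W|+y),\qquad|u_0|\le C\delta^{1/4}y+C(v+\delta\mu_*)|W|.\tag{14}
$$

Now regard Eq. (13) as a linear system with inputs $u$ and $j$. If it starts from rest, the Fourier-Laplace transforms of its outputs are

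$$
\tilde E=\frac{u-RHj}G,\qquad W=\frac{u_0}{\theta s},\qquad\xi=H\tilde E-\frac{1-RH}Kj .
$$

Equation (11), Plancherel's theorem and causality therefore give, for every $t$,

$$
\int_0^te^{2\nu t'}y^2\le C\int_0^te^{2\nu t'}\big[|u_0|^2+\delta^{1/2}(\|u\|^2+\|j\|^2)\big].\tag{15}
$$

To apply this to an actual solution, multiply $\tilde E,\tilde X,\tilde Y$ by a smooth cutoff that vanishes for $t\le0$ and equals $1$ for $t\ge1$. The result solves Eq. (13) from rest, with inputs and outputs unchanged for $t\ge2$. The modified inputs on $[0,2]$ contribute a finite term that depends continuously on the initial state.

Insert Eq. (14) into Eq. (15) and absorb the term $C\delta^{1/2}y^2$ on the left. We obtain

$$
S(t):=e^{-2\nu t}\Big[S_0+\int_2^te^{2\nu t'}\big(\varepsilon^2|W|^2-y^2\big)dt'\Big]\ge0\qquad(t\ge2).\tag{16}
$$

Here $S_0\ge 0$ is continuous in the initial state, and $\varepsilon^2=C_1(v^2+\delta^{1/2}\mu_*^2)$ for a fixed constant $C_1\ge1$. Note that $\varepsilon\le C\delta^{1/4}$ and $|u_0|\le C(\delta^{1/4}y+\varepsilon|W|)$.

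### D. The two alternatives

Let $J=|W|^2-S/\theta$. Differentiation gives

$$
\theta(\dot J+2\nu J)=2\,\mathrm{Re}(W^*u_0)+(2\lambda-\varepsilon^2)|W|^2+y^2\ge\lambda|W|^2+\tfrac12y^2.\tag{17}
$$

Hence $J$ either remains nonpositive or becomes positive and stays so.

*First alternative: $J\le0$ for all $t\ge2$.* Integrating Eq. (17) gives $\int_2^\infty e^{2\nu t}(|W|^2+y^2)\le CS_0$. Since $|U|\le e^{\kappa t/\theta}$,

$$
\int_2^\infty e^{2(\lambda-\kappa)t/\theta}\big(\|E\|_{H^2}^2+\|E-Y\|^2\big)dt\le CS_0.\tag{18}
$$

This implies exponential decay of the whole state. For $N$, integrate its equation. For $X$, use $X=E-R(E-Y)$. For $E$, apply the energy inequality on unit intervals. The decay rate is at least $\nu_0=\frac12\min(b,(\lambda-\kappa)/\theta)$, with a prefactor that is locally bounded in the initial state.

*Second alternative: $J>0$ from some time on.* Then $W\ne0$, and we can define

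$$
\Sigma=\frac S{\theta|W|^2}\in[0,1),\qquad\eta=\frac y{|W|},\qquad I=|UW|^2 .
$$

Since $|u_0/W|\le C(\delta^{1/4}\eta+\varepsilon)$,

$$
\theta\dot\Sigma=-2\lambda\Sigma-\eta^2+\varepsilon^2-2\Sigma\,\mathrm{Re}\frac{u_0}W\le-\lambda\Sigma-\tfrac12\eta^2+\varepsilon^2.\tag{19}
$$

The Cauchy-Schwarz inequality gives $\theta|UW|\le C\sqrt{\theta\,\mathcal U}$, so $I\le C$. Moreover,

$$
\theta\dot I=2I\Big(-\kappa m+\mathrm{Re}\frac{u_0}W\Big),\qquad\big\||E|^2-I\big\|_\infty\le C(\eta+\eta^2).
$$

Consider $V_1=\theta(I-1-\ln I)+(\kappa/b)\|\mu\|^2$. The terms in $m(I-1)$ cancel in its derivative:

$$
\begin{aligned}
\dot V_1&=-2\kappa\|\mu\|^2+2\kappa\langle\mu(|E|^2-I)\rangle+2(I-1)\,\mathrm{Re}\frac{u_0}W\\
&\le-\kappa\|\mu\|^2+C\eta^2+C|I-1|(\eta+\varepsilon).
\end{aligned}
$$

The equation $\dot m=b(\|E\|^2-1-m)$ supplies damping of $I-1$:

$$
-\frac d{dt}\big[(I-1)m\big]\le-\frac b2(I-1)^2+C(m^2+\eta^2+\varepsilon^2).
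$$

Set $V_2=V_1-a_1(I-1)m+a_2\theta\Sigma$. Choose $a_1$ small and then $a_2$ large, both independent of $K$ and $\tau$. Then $V_2\ge V_1/2+a_2\theta\Sigma$, and for some constant $c_1>0$,

$$
\dot V_2\le-2c_1\mathcal D+C\varepsilon^2,\qquad\mathcal D=\|\mu\|^2+(I-1)^2+\eta^2+\Sigma .
$$

It remains to absorb $\varepsilon^2$. After one more delay interval, the equation for $m$ gives $v\le C\tau(\sqrt{\mathrm{Av}\,\mathcal D}+\mathrm{Av}\,\mathcal D)$. Use this bound when $\mathrm{Av}\,\mathcal D\le1$, and $v\le C\delta$ otherwise. In both cases $v^2\le C\delta^2\mathrm{Av}\,\mathcal D$, and hence $\varepsilon^2\le C\delta^{1/2}(\mathcal D+\mathrm{Av}\,\mathcal D)$. It follows that

$$
V=V_2+c_1\int_{t-\tau}^t\Big(1-\frac{t-t'}\tau\Big)\mathcal D\,dt'\qquad\text{satisfies}\qquad\dot V\le-\frac{c_1}2(\mathcal D+\mathrm{Av}\,\mathcal D).
$$

Since $V$ is bounded, $I$ stays away from zero. Thus $V$ is at most a multiple of $\mathcal D+\mathrm{Av}\,\mathcal D$ along this solution. So $V$ decays exponentially, and $\mathcal D$ is integrable against a growing exponential.

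The logarithmic derivative of $UW$ is $(-cm+u_0/W)/\theta$, which is therefore integrable with an exponentially small tail. Hence $UW\to e^{i\vartheta}$ exponentially for some $\vartheta$. Both $\|E-e^{i\vartheta}\|_{H^2}$ and $\|E-Y\|$ are then square integrable against a growing exponential. As after Eq. (18), the whole state converges exponentially. This proves part (a).

### E. The exceptional initial states

An initial state belongs to the basin exactly when $J(t)>0$ at some finite time. This is an open condition, so the basin is open. Call the other states exceptional.

Let $\mathcal P$ be the analytic map that advances the state by $\tau$. Its derivative at the off state is the sum of two operators. One passes through the parabolic equation for $E$ and is compact. The other is $(E,N,X)\mapsto(0,e^{-b\tau}N,R\Phi X)$. The spectrum outside radius $\max(R,e^{-b\tau})$ is therefore discrete. Choose a circle of radius $R_1$ that avoids the spectrum, with

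$$
\max(R,e^{-b\tau},e^{-\nu_0\tau})<R_1<1 .
$$

We use the strong stable manifold theorem in the following form. Near the fixed point there is an analytic graph over the spectral subspace inside the circle. Its points converge to the fixed point, and it contains every point $\mathsf x$ for which $\sup_l R_1^{-l}\|\mathcal P^l\mathsf x\|$ is sufficiently small. This is Irwin's construction [15], with the analytic implicit function theorem applied in the space of sequences with that norm.

Let $\mathsf x(z)$, $0\le z\le1$, be a line segment of states, and suppose exceptional values $z_i$ accumulate at $z_*$. By the locally uniform decay following Eq. (18), there is a single $l$ for which $\mathcal P^l\mathsf x(z_*)$ and all the $\mathcal P^l\mathsf x(z_i)$ lie on the graph.

The equation of the graph, evaluated at $\mathcal P^l\mathsf x(z)$, is analytic in $z$ near $z_*$. It holds at every $z_i$, so it holds identically there. All $z$ near $z_*$ are thus exceptional.

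The set of accumulation points is consequently both open and closed in $[0,1]$. If one end of the segment is in the basin, this set is empty and the exceptional values are finite in number. This completes the proof of Theorem 2. ∎

## IV. COMPETING WAVES AT LARGE GAIN

The restriction on $K\tau^2$ has a simple origin. The filter cannot distinguish the target from a wave of the same wave number on the next resonance of the interferometer. That wave suffers a loss of about $2\pi^2(1+R)/(K\tau^2)$, which decreases as the gain increases.

**Theorem 3.** *Consider Eq. (3) on a periodic box.*

*(a) For every $P>P_*$ there is a $\tau_0>0$ such that a wave with $A>0$ and $\varphi\ne0$ exists whenever $\tau\le\tau_0$ and $K\tau^2\ge P$. The conclusion of Theorem 2(a) then fails.*

*(b) For every fixed $\tau>0$ and all sufficiently large $K$, such a wave exists and attracts an open set of initial states. This includes the delay $\tau=2\pi/|\omega|$ of Ref. [1].*

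*Proof.* Put $\varphi=2\pi-\phi$, so that $H(e^{-i\varphi})=-i\phi/(1-R)+O(\phi^2)$. By Eq. (4), Eq. (6) is equivalent to

$$
\frac{2\pi-\phi}\tau+K(\mathrm{Im}\,H-\alpha\,\mathrm{Re}\,H)=0,\qquad\kappa(1-A^2)=\tfrac12(1+R)K|H|^2 .
$$

Fix $h>0$. The left side of the first equation is positive at $\phi=0$. Once $K\tau$ is large, it is negative at $\phi=2\pi(1+h)(1-R)/(K\tau)$. At a root between these values,

$$
1-A^2\le\frac{(1+h)^2P_*}{K\tau^2}\Big[1+O\Big(\frac1{K\tau}\Big)\Big].
$$

Taking $(1+h)^2P_*<P$ and noting that $K\tau\ge P/\tau$ proves (a).

For (b), let constants depend on $\tau$. The same root has $\phi=O(1/K)$ and $A^2=1-O(1/K)$. Suppose Eq. (7) holds with $\mathrm{Re}\,s\ge0$. If $q\ne0$, then $\mathrm{Re}\,G_\pm\ge Kg-C$, which is impossible for large $K$.

For $q=0$, write $\zeta=e^{-s\tau}$ and $H=H(\zeta)$. Then

$$
G_\pm=s+KH\chi_\pm(\zeta),\qquad\chi_\pm(\zeta)=\frac{(1-R)e^{\mp i\varphi}(1-R\zeta)}{(1-Re^{\mp i\varphi})(1-Re^{\mp i\varphi}\zeta)} .
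$$

On the unit disk, $\chi_\pm-1$ and its derivative are $O(1/K)$. Write $\chi_\pm(1)=\chi_1\pm i\chi_2$ with $\chi_1,\chi_2$ real. Since $|1-\zeta|\le2|H|$,

$$
\mathcal G=s+K\chi_1H+O(|H|^2),\qquad\Delta=-iK\chi_2H+O(|H|^2).
$$

Equation (5) now gives

$$
\mathrm{Re}\,\mathcal G\ge\mathrm{Re}\,s+(K-C)\,\mathrm{Re}\,H,\qquad|\mathrm{Im}\,\Delta|+|\Delta|^2\le C\,\mathrm{Re}\,H .
$$

The second part of Eq. (8) shows that $|\mathcal G|\le C$. Hence $|H|\le CK^{-1/2}$ and $|s|\le CK^{1/2}$. The first part then yields

$$
\mathrm{Re}\,s+(K-C)\,\mathrm{Re}\,H\le CK^{1/2}\,\mathrm{Re}\,H .
$$

For large $K$ this forces $H=0$. Equation (7) reduces to $s(s+2M)=0$, so $s=0$. This root is simple, because the derivative of Eq. (7) there is $2\kappa A^2[1+K'\tau(\chi_1+\alpha\chi_2)]>0$.

In its own rotating frame the wave is a circle of fixed points of the time-$\tau$ map. As in Sec. III E, the derivative of this map is a compact perturbation of a strict contraction. Its spectrum therefore consists of the simple phase eigenvalue $1$ and a compact set inside the unit circle. By the principle of linearized stability, the circle attracts a neighborhood of itself. ∎

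## V. CONCLUSIONS

Spatially filtered, time-delayed feedback linearly stabilizes every traveling wave of the single mode laser Swift-Hohenberg equations once the gain is large enough. With a short resonator it also solves the global problem on a periodic aperture. In the original variables, the upper limit on the gain is asymptotically

$$
|\gamma|\,\tau^2<\frac{2\pi^2(1+R)(1+\sigma)^2\,b}{\sigma\rho^2}.
$$

The limit does not involve the amplitude-phase coupling $\alpha$, although that coupling drives the instability of the free laser. It is also independent of the filter width and the aperture. Local control imposes no upper limit on the gain, whereas global control does.

These results have limits. The constant $\delta_0$ depends on the box, and we have not evaluated it. The threshold is sharp for the statement that every solution tends to the target or to zero. The basin of the target may remain dense for some distance above it. The single mode simulation shown in Ref. [1] has $K\tau^2\approx1.3\times10^4$, compared with $P_*\approx480(1+R)$, and we do not determine the basin at those particular values. Feedback latency, finite pump profiles and the two longitudinal mode model are not treated here.

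## References

[1] M. E. Bleich, D. Hochheiser, J. V. Moloney, and J. E. S. Socolar, Phys. Rev. E **55**, 2119 (1997); arXiv:chao-dyn/9612013.

[2] D. Hochheiser, J. V. Moloney, and J. Lega, Phys. Rev. A **55**, R4011 (1997).

[3] K. Pyragas, Phys. Lett. A **170**, 421 (1992).

[4] J. E. S. Socolar, D. W. Sukow, and D. J. Gauthier, Phys. Rev. E **50**, 3245 (1994).

[5] S. Schikora, P. Hövel, H.-J. Wünsche, E. Schöll, and F. Henneberger, Phys. Rev. Lett. **97**, 213902 (2006).

[6] V. Z. Tronciu, H.-J. Wünsche, M. Wolfrum, and M. Radziunas, Phys. Rev. E **73**, 046205 (2006).

[7] T. Dahms, P. Hövel, and E. Schöll, Phys. Rev. E **78**, 056213 (2008); arXiv:0809.0796.

[8] K. A. Montgomery and M. Silber, Nonlinearity **17**, 2225 (2004); arXiv:nlin/0308021.

[9] C. M. Postlethwaite and M. Silber, Physica D **236**, 65 (2007); arXiv:nlin/0701007.

[10] I. Harrington and J. E. S. Socolar, Phys. Rev. E **64**, 056206 (2001).

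[11] I. Schneider, B. de Wolff, and J.-Y. Dai, Arch. Ration. Mech. Anal. **246**, 631 (2022); arXiv:2203.01230.

[12] S. K. Mandre, I. Fischer, and W. Elsässer, Opt. Lett. **28**, 1135 (2003).

[13] M. Anikushin, "Frequency theorem and inertial manifolds for neutral delay equations," arXiv:2003.12499.

[14] G.-L. Oppo and A. Politi, Z. Phys. B **59**, 111 (1985).

[15] M. C. Irwin, Bull. London Math. Soc. **2**, 196 (1970).
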